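\documentclass{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand\cA{\mathcal A}
\newcommand\cD{\mathcal D}
\newcommand\cG{\mathcal G}
\newcommand\cO{\mathcal O}
\newcommand\bp{\mathbf p}
\newcommand\ep{\varepsilon}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\RR{\mathbb R}
\numberwithin{equation}{section}

\title{Differential transcendence of $k$-nonnesting partitions and permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the series produced by the generating trees for $k$-nonnesting set partitions and permutations. For every $k\ge3$, the series counting partitions by size and blocks, and permutations by size and weak excedances, satisfy no algebraic differential equation in either variable. For $k=3$ we prove the same for the one-variable series in which the second statistic has any integer weight $u\ge2$. We also show that the solutions of the functional equations of Burrill, Elizalde, Mishna and Yen are differentially transcendental exactly when $k\ge4$ for partitions and $k\ge3$ for permutations.
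\end{abstract}
\maketitle

\section{Introduction}
An \emph{arc diagram} places the vertices $1,\dots,n$ on a line and joins some pairs of them by arcs. The arcs $(i_1,j_1),\dots,(i_k,j_k)$ form a \emph{$k$-nesting} if $i_1<\dots<i_k<j_k<\dots<j_1$. In an \emph{enhanced} $k$-nesting the innermost arc may be a fixed point. Diagrams avoiding these patterns can be generated by simple rules, but the resulting equations have been hard to solve. We show that, apart from the smallest cases, their solutions satisfy no algebraic differential equation.

\subsection{Set partitions}
The diagram of a set partition joins consecutive elements of each block. Chen, Deng, Du, Stanley and Yan~\cite{CDDSY} encoded $k$-nonnesting partitions by walks in Young's lattice. Bousquet-M\'elou and Xin~\cite{BX} proved that the generating function is D-finite for $k=3$, with coefficients of order $9^nn^{-7}$, and conjectured that it is not D-finite for $k\ge4$.

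\subsection{Permutations}
Following Corteel~\cite{Co}, the diagram of a permutation $\pi$ joins $i$ to $\pi(i)$. The arc is drawn above the line if $i\le\pi(i)$, that is, if $i$ is a \emph{weak excedance}, and below it otherwise. The permutation is $k$-nonnesting if it has no enhanced $k$-nesting above the line and no $k$-nesting below it~\cite{BMP}. It is conjectured in~\cite{BEMY} that the generating function is not D-finite for $k\ge3$.

\subsection{Generating trees}
From now on we shift the index and forbid $(k+1)$-nestings. Burrill, Elizalde, Mishna and Yen~\cite{BEMY} build a diagram from left to right, allowing semi-arcs which have not yet been closed. Their main theorems give generating trees for these \emph{open diagrams}, and functional equations for the series
\[
Q(v_0,\dots,v_{k-1};z),\qquad P(v_0,\dots,v_{k-1};z),\qquad F(v_0,\dots,v_{k-1},v'_1,\dots,v'_{k-1};z).
\]
These belong to partitions, to partitions avoiding enhanced nestings, and to permutations. The variable $z$ marks the size, $v_0$ marks the number of (upper) semi-arcs, and the other variables mark the rest of the label. We recall the equations in Section~\ref{sec:open}. They are left unsolved in~\cite{BEMY}. Open partition diagrams were later related to tableau sequences ending in a row, and the conjecture of~\cite{BEMY} on Baxter numbers was proved~\cite{BMM,BCFMM}.

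\subsection{Differential equations}
Let $\partial$ be a derivation. A series $\Phi$ is \emph{$\partial$-algebraic} if
\[
\Theta[\Phi]:=\Theta(\Phi,\partial\Phi,\dots,\partial^d\Phi)=0
\]
for some nonzero polynomial $\Theta$ whose coefficients are complex polynomials in the variables of $\Phi$. When $\partial$ is $\partial_z$, or equivalently $z\partial_z$, we say that $\Phi$ is \emph{D-algebraic in $z$}. If there is no such $\Theta$, then $\Phi$ is \emph{D-transcendental in $z$}. This is much stronger than failing to be D-finite.

Klazar~\cite{Kl} proved D-transcendence for the ordinary generating function of all set partitions. For quadrant walks it was obtained by difference Galois theory~\cite{DHRS,DH}, using the analytic continuation of~\cite{FIM,KR}. We borrow that continuation. We also use a nonlinear form of the test for D-finiteness by poles of coefficients~\cite{BR,Re}. Our arguments examine the linear part of a hypothetical equation, an idea that goes back to Hurwitz~\cite{Hu} and that Wang and Zhong~\cite{WZ} recently applied to permutation classes.

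\subsection{Main results}
Let $\Pi_k(u,z)$ count $(k+1)$-nonnesting set partitions, with $u$ marking blocks. Let $\widetilde\Pi_k(u,z)$ be its analogue for enhanced nestings. Let $\Sigma_k(u,z)$ count $(k+1)$-nonnesting permutations, with $u$ marking weak excedances. For $k=1$ these series are algebraic.

\begin{theorem}\label{thm:blocks}
For every $k\ge2$, the series $\Pi_k$, $\widetilde\Pi_k$ and $\Sigma_k$ are D-transcendental in $z$ and in $u$. They remain D-transcendental in $z$ when $u$ is replaced by any transcendental number.
\end{theorem}

For $3$-nestings we can treat series in one variable with integer coefficients.

\begin{theorem}\label{thm:integer}
Let $u$ be a rational number whose numerator, in lowest terms, is not $0$ or $\pm1$. Then $\Pi_2(u,z)$, $\widetilde\Pi_2(u,z)$ and $\Sigma_2(u,z)$ are D-transcendental in $z$.
\end{theorem}

Together with~\cite{BX}, this shows that $3$-nonnesting partitions whose blocks are coloured with $u\ge1$ colours have a D-algebraic generating function only for $u=1$. Our third result determines the nature of the solutions of all the functional equations of~\cite{BEMY}.

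\begin{theorem}\label{thm:labels}
\leavevmode
\begin{enumerate}
\item The series $Q$ and $P$ are algebraic for $k=1$, and D-finite but not algebraic for $k=2$. For $k\ge3$ they are D-transcendental in $z$ and in $v_0$.
\item The series $F$ is algebraic for $k=1$. For $k\ge2$ it is D-transcendental in $z$ and in $v_0$.
\end{enumerate}
\end{theorem}

These theorems do not decide the nature of the unweighted series $\Pi_k(1,z)$ for $k\ge3$, or of $\Sigma_k(1,z)$ for $k\ge2$.

\subsection{Organization of the paper}
In Section~\ref{sec:open} we put the functional equations in symmetric form and give a criterion for D-transcendence. Section~\ref{sec:complete} proves Theorems~\ref{thm:blocks} and~\ref{thm:integer}. Theorem~\ref{thm:labels} is proved for partitions in Section~\ref{sec:part} and for permutations in Section~\ref{sec:perm}. Section~\ref{sec:persp} discusses what remains.

\section{Open arc diagrams: From labels to a symmetric kernel}\label{sec:open}

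\subsection{Succession rules as operators}
In the tree for partitions~\cite[Section~4]{BEMY}, a label is a vector $[s_0,\dots,s_{k-1}]$, where $s_i$ counts the semi-arcs lying above an $i$-nesting. The root and the complete diagrams have label $[0,\dots,0]$. A new vertex acts as follows.
\begin{itemize}
\item An \emph{opener} increases $s_0$ by one.
\item A \emph{closer} gives $[s_0-1,\dots,s_{j-1}-1,i,s_{j+1},\dots,s_{k-1}]$ for $1\le j<k$ and $s_j\le i<s_{j-1}$. It also gives $[s_0-1,\dots,s_{k-1}-1]$ if $s_{k-1}>0$.
\item A \emph{transitory} acts as a closer followed by an opener.
\item A \emph{fixed point} keeps the label. In the enhanced tree it replaces $s_1$ by $s_0$ (for $k=1$, it is allowed only if $s_0=0$).
\end{itemize}

Put $X_j=v_0\cdots v_{j-1}$ for $1\le j\le k$, put $X_{k+1}=0$, and let $x_j=X_j-X_{j+1}$. The monomial of a label is $\prod_jX_j^{d_j}$, where $d_j=s_{j-1}-s_j$ and $s_k=0$. An opener multiplies it by $U=X_1=x_1+\dots+x_k$. A closer chooses $j$ and replaces $X_j^{d_j}$ by $(X_j^{d_j}-X_{j+1}^{d_j})/x_j$. So closers act by
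\[
\cD f=\sum_{j=1}^k\frac{f-\pi_jf}{x_j},
\]
where $\pi_j$ substitutes $X_{j+1}$ for $X_j$. An enhanced fixed point acts by $\pi_1=\cD U-U\cD$.

A permutation diagram has an enhanced upper label and an ordinary lower label, with equally many semi-arcs~\cite[Section~5]{BEMY}. Openers and closers act on both labels, transitories on one of them, and fixed points on the upper one. Replace $v_0$ by $v_0v_0'$ in $F$, and define $y_j,U',\cD'$ from $v_0',\dots,v'_{k-1}$ as above. The functional equations become
\begin{equation}\label{eq:trees}
\begin{aligned}
Q&=1+z(1+U)(1+\cD)Q,\\
P&=1+z(U+\cD+\cD U)P,\\
F&=1+z(\cD+U')(U+\cD')F.
\end{aligned}
\end{equation}
In the new variables, $v_0\partial_{v_0}=\sum_ix_i\partial_{x_i}$.

The series $R=(1+\cD)Q$ satisfies $R=1+z(1+\cD)(1+U)R$. Hence $P(z)=R(z/(1+z))/(1+z)$, and
\begin{equation}\label{eq:QP}
Q\bigl(z/(1+z)\bigr)=1+z(1+v_0)P(z).
\end{equation}
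So in Theorem~\ref{thm:labels} it suffices to consider $Q$ and $F$.

\subsection{Restoring the symmetry}
The change of variables above and the next step follow Bousquet-M\'elou's treatment of monotone subsequences~\cite{BM}. Define
\[
\cA f=\sum_{\gamma\in\mathfrak S_k}\operatorname{sgn}(\gamma)\,\gamma\bigl(x_2x_3^2\cdots x_k^{k-1}f\bigr),\qquad
Dg=\sum_{j=1}^k\frac{g-g|_{x_j=0}}{x_j}.
\]
Then $\cA1=\Delta=\prod_{i<j}(x_j-x_i)$, which has degree $N=\binom k2$.

\begin{lemma}\label{lem:anti}
We have $\cA U=U\cA$ and $\cA\cD=D\cA$.
\end{lemma}
\begin{proof}
The first identity holds because $U$ is symmetric. For $j\ge2$, the polynomial $\pi_jf$ depends on $x_{j-1}$ and $x_j$ only through their sum. Thus $x_2\cdots x_k^{k-1}\pi_jf/x_j$ is symmetric in these two variables, and $\cA(\pi_jf/x_j)=0$. Every monomial of $\cA(\pi_1f/x_1)$ has a negative exponent. Since $\cA\cD f$ is a polynomial, it is therefore the polynomial part of $(\sum_j1/x_j)\cA f$, which is $D\cA f$.
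\end{proof}

Alternating polynomials have the basis $\cA(x_1^{\lambda_k}\cdots x_k^{\lambda_1})$, indexed by integer partitions $\lambda$ with at most $k$ parts. We declare it orthonormal and call $|\lambda|$ the \emph{level}. The operator $U$ adds a cell to $\lambda$ in all possible ways, and its transpose $D$ removes one. The operator $DU-UD$ projects onto the partitions with fewer than $k$ parts. The constant term of $f$ is the coefficient of $\emptyset$ in $\cA f$. We have thus recovered the walks of~\cite{CDDSY}.

\subsection{A criterion for differential transcendence}
We use the following standard facts.
\begin{itemize}
\item The $\partial$-algebraic series form a ring, which is stable under permutations of the variables that commute with $\partial$.
\item A $\partial$-algebraic series remains so on a hyperplane tangent to $\partial$. To see this, divide $\Theta$ by the largest possible power of the equation of the hyperplane, and then restrict.
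\item By linear algebra, $\Theta$ can be chosen over any field containing the coefficients of $\Phi$.
\item Let $\Theta_i$ be the derivative of $\Theta$ with respect to the argument $\partial^i\Phi$. If $\Theta$ has least total degree in these arguments, then the series $\Theta_i[\Phi]$ are not all zero.
\end{itemize}

\begin{lemma}\label{lem:poles}
Let $\Phi=\sum_{m\ge0}H_m(z)u^m$ with $H_m\in\mathbb C(z)$, and let $\mathcal S$ be the set of all poles of the $H_m$.
\begin{enumerate}
\item If $\Phi$ is D-algebraic in $z$, then $\mathcal S$ is finite.
\item If $\Phi$ is D-algebraic in $u$ and all $H_m\in\QQ(z)$, then the elements of $\mathcal S$ have bounded degree over $\QQ$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\partial$ be $\partial_z$ or $u\partial_u$, and take $\Theta$ of least degree. Let $e$ be the least $u$-adic valuation of the $\Theta_i[\Phi]$, and put $\theta_i(z)=[u^e]\Theta_i[\Phi]$. Write $\Phi_{<m}=\sum_{j<m}H_ju^j$. For $m>e$, Taylor's formula around $\Phi$ gives
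\[
-[u^{m+e}]\,\Theta[\Phi_{<m}]=\sum_i\theta_iH_m^{(i)}\quad\text{in case (1)},\qquad
-[u^{m+e}]\,\Theta[\Phi_{<m}]=\Bigl(\sum_i\theta_im^i\Bigr)H_m\quad\text{in case (2)}.
\]
Let $z_0$ be a pole of $H_m$ but of no earlier $H_j$. The left sides are regular at $z_0$. In case (1), $z_0$ must then be a zero or a pole of one of the nonzero $\theta_i$. In case (2), it is a zero of $\sum_i\theta_im^i$. For large $m$ this is a nonzero element of $\QQ(z)$ of bounded degree.
\end{proof}

\section{Complete diagrams: Blocks and excedances}\label{sec:complete}

\subsection{The general case}
Each block of a partition begins with a fixed point or an opener. The weak excedances of a permutation are its fixed points, openers and upper transitories. We give these vertices weight $u$ in~\eqref{eq:trees} and apply Lemma~\ref{lem:anti}. The transfer operators for $\Pi_k$, $\widetilde\Pi_k$ and $\Sigma_k$ are then
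\[
u(1+U)+UD+D,\qquad u(DU-UD+U)+UD+D,\qquad u(DU+UU')+U'D'+DD'.
\]
The last one acts on pairs of partitions of equal size. Each has the form $u(V_0+V_1)+M+W$, where $V_0$ and $M$ preserve the level, $V_1$ raises it by one, and $W$ lowers it by one. Let $M_j$ be the matrix of $UD$ at level $j$. At that level, $M$ is $M_j$ for partitions and $I\otimes M_j$ for permutations.

Put $E=1/z$. Multiply any one of the three series by $z$, and write the result as
\[
\cG=\sum_{m\ge0}H_m(E)\,u^m .
\]
By expanding the resolvent, $H_m$ is a finite sum of terms
\begin{equation}\label{eq:terms}
\bigl\langle\emptyset,\ (E-M)^{-1}O_1(E-M)^{-1}\cdots O_n(E-M)^{-1}\emptyset\bigr\rangle,\qquad O_i\in\{V_0,V_1,W\},
\end{equation}
in which exactly $m$ of the $O_i$ are $V_0$ or $V_1$. In particular $H_m$ is rational. These terms stay at levels at most $m$. Only one of them reaches level $m$, and it equals
\begin{equation}\label{eq:top}
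\kappa_m\bigl\langle\chi_m,(E-M_m)^{-1}\chi_m\bigr\rangle,\qquad
\chi_m=U(E-M_{m-1})^{-1}\cdots U(E-M_0)^{-1}\emptyset .
\end{equation}
Here $\kappa_m=1$ for partitions, and $\kappa_m=\langle U^m\emptyset,U^m\emptyset\rangle$ for permutations.

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
The matrix $M_j$ is symmetric, with nonnegative integer entries and row sums at most $k^2$. It is irreducible, since all cells can be moved to the first row one at a time. Let $E_j$ be its largest eigenvalue.

Adding a cell to the first row shows that $M_{j-1}$ is entrywise at most a principal submatrix of $M_j$. If $j$ is even, this submatrix omits $(j/2,j/2)$, because $k\ge2$. By the Perron--Frobenius theorem, $E_{j-1}\le E_j$, with strict inequality for even $j$.

Let $m\ge2$ be even. All terms of $H_m$ other than~\eqref{eq:top} are regular at $E_m$. The vector $\chi_m(E_m)$ is nonnegative and nonzero, so it is not orthogonal to the Perron vector of $M_m$. Hence $E_m$ is a pole of $H_m$.

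We have found infinitely many poles. They are algebraic integers with all their conjugates in $[-k^2,k^2]$, and there are only finitely many such numbers of any given degree. Both parts of Lemma~\ref{lem:poles} therefore give D-transcendence. Finally, if $u_0$ is transcendental, an equation at $u=u_0$ could be taken over $\QQ(u_0)\cong\QQ(u)$, and would hold for the indeterminate $u$.
\end{proof}

\subsection{$3$-nonnesting diagrams with a numerical weight}
Once $u$ is a number, the functions $H_m$ can no longer be separated by their powers of $u$. We separate them by powers of a prime instead.

Let $k=2$, and let $p$ be a prime dividing the numerator of $u$. For $h\ge2$ put
\[
\ell=p^h+1,\qquad m=\ell-2,\qquad E_*=2+\zeta+\zeta^{-1},\qquad\ep=E-E_*,
\]
where $\zeta$ is a primitive $\ell$th root of unity over $\QQ_p$. The ring $\cO=\ZZ_p[\zeta]$ has maximal ideal $p\cO$, and $\zeta$ still has order $\ell$ modulo $p$.

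\begin{lemma}\label{lem:residue}
For $0\le j<m$ we have $H_j\in\cO[[\ep]]$ and $H_{m+j}\in\ep^{-j-1}\cO[[\ep]]$. The residue of $H_m$ at $E_*$ is a unit of $\cO$.
\end{lemma}
\begin{proof}
The partitions of $j$ and of $j-1$ with at most two parts form a path on $j+1$ vertices in Young's lattice. So the eigenvalues of $M_j$ are the numbers $2+\eta+\eta^{-1}$, one for each pair $\{\eta,\eta^{-1}\}$ with $\eta^{j+2}=1$ and $\eta\ne1$. Such a number reduces to $E_*$ only if $\eta$ reduces to $\zeta^{\pm1}$, which forces $\ell\mid j+2$. Thus, for $j<2m$, the polynomial $\det(E-M_j)$ is a unit of $\cO[[\ep]]$ if $j\ne m$, and is $\ep$ times a unit if $j=m$.

In a term~\eqref{eq:terms}, the first resolvent at level $m$ is preceded by $m$ raising operators. Any two resolvents at that level are separated by at least one $V_0$ or $V_1$. This proves the first assertion.

By~\eqref{eq:top}, the residue is $\kappa_m\langle\chi,J\chi\rangle$, where $\chi=\chi_m(E_*)$ and $J$ is the residue of $(E-M_m)^{-1}$. For permutations, $\kappa_m$ is the Catalan number $\binom{2m+1}m/(2m+1)$. It is prime to $p$ by Lucas' theorem, since $m=p^h-1$.

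The matrix $J$ is a symmetric idempotent of rank one over $\cO$. Its image and kernel split the unimodular form orthogonally, so $\langle\phi,\phi\rangle$ is a unit when $\phi$ generates the image. It therefore suffices to prove that $J\chi\not\equiv0\pmod p$.

Suppose otherwise, and work over $\cO/p\cO$. Since $E_*-M_m$ is invertible on $\ker J$, the equations
\[
E_*\psi_0=\Delta,\qquad (E_*-UD)\psi_j=U\psi_{j-1}\quad(1\le j\le m)
\]
have a solution with $\psi_j$ at level $j$. Write $(s,t)=(x_1,x_2)$ and $\psi=\sum_j\psi_j$. Then $(E_*-UD-U)\psi=t-s-U\psi_m$, and $U\psi_m$ is homogeneous of degree $\ell$. Substitute
\[
s=s(y)=\frac{-cy}{(1-y)(\zeta-y)},\qquad t=s(\zeta y),\qquad c=\frac{(1+\zeta)(1-\zeta)^2}{\zeta}\ne0 .
\]
Direct calculation gives $(s+t)(1+1/s+1/t)=E_*$, so only the boundary terms of $D$ survive. With $f(s)=s\psi(s,0)$, we obtain
\[
f(s(y))-f(s(\zeta y))=\frac{st(t-s)}{s+t}+O(y^{\ell+1}).
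\]
The coefficient of $y^\ell$ on the left is zero, because $\zeta^\ell=1$. Put $\delta=\zeta+\zeta^{-1}-2\neq0$. The fraction on the right is a nonzero constant times
\[
\frac{\delta\,y^2(1+y)}{(1-y)^3(1-\zeta y)(1-y/\zeta)}=\sum_{n\ge1}\Bigl(\frac{\zeta^n+\zeta^{-n}-2}{\delta}-n^2\Bigr)y^n .
\]
Here the coefficient of $y^\ell$ is $-\ell^2\ne0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integer}]
Now $\cG\in\ZZ_{(p)}[[1/E]]$. Suppose that $\Theta[\cG]=0$, where $\partial=d/dE$ and $\Theta$ has coefficients in $\ZZ[E]$ and least degree. Let $p^e$ be the largest power of $p$ dividing all the series $\Theta_i[\cG]$. Let $\nu$ be the largest index for which $p^{-e}\Theta_\nu[\cG]\not\equiv0\pmod p$.

The rational functions $\cG_n=\sum_{j<n}u^jH_j$ satisfy $\cG_n\equiv\cG\pmod{u^n}$. So $p^{-e}\Theta_\nu[\cG]$ reduces modulo $p$ to a fixed nonzero element of $\mathbb F_p(E)$. The reductions of $E_*$ for different $h$ are distinct. Choose $h$ so large that $E_*$ does not reduce to a zero of this function, and that $p\cdot\nu!$ divides $p^{m-e}$ in $\cO$.

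The rational functions below have numerators in $\ZZ_{(p)}[E]$. Their denominators are products of the monic polynomials $\det(E-M_j)$ with $j<2m$. If a power of $p$ divides the expansion of such a function at infinity, then it divides the numerator, and hence the expansion in $\cO((\ep))$. It follows that the series $\theta_i=p^{-e}\Theta_i[\cG_m]$ lie in $\cO[[\ep]]$, that $\theta_\nu$ has a unit constant term, and that $p\mid\theta_i$ for $i>\nu$.

Write $\cG_{2m}=\cG_m+u^mZ$. Taylor's formula gives
\[
0\equiv\Theta[\cG_{2m}]\equiv\Theta[\cG_m]+u^mp^e\sum_i\theta_iZ^{(i)}\pmod{u^{2m}}.
\]
Since $\Theta[\cG_m]$ is regular at $E_*$, the coefficient of $\ep^{-\nu-1}$ in $\sum_i\theta_iZ^{(i)}$ is divisible by $p^{m-e}$, and so by $p\cdot\nu!$.

By Lemma~\ref{lem:residue}, the polar part of $Z$ is $\sum_jc_j\ep^{-j-1}$, where $c_0$ is a unit and $c_j\in p^j\cO$. The coefficient in question equals
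\[
\sum_{i+j\ge\nu}(-1)^i\,(i+j)!\,\frac{c_j}{j!}\,[\ep^{i+j-\nu}]\theta_i .
\]
For $j\ge1$ we have $c_j/j!\in p\cO$, because $p^j\nmid j!$. For $j=0$ and $i>\nu$ we have $p\mid\theta_i$. All these terms are divisible by $p\cdot\nu!$. The remaining term, with $(i,j)=(\nu,0)$, is $\nu!$ times a unit. This is a contradiction.
\end{proof}

\section{$k$-nonnesting set partitions}\label{sec:part}
We now turn to Theorem~\ref{thm:labels}. Put $A=\cA Q$, $\sigma=1+\sum_ix_i$ and $\bar\sigma=1+\sum_i1/x_i$. By Lemma~\ref{lem:anti},
\begin{equation}\label{eq:kernel}
(1-z\sigma\bar\sigma)A=\Delta-z\sigma\sum_{i=1}^k\frac{A|_{x_i=0}}{x_i}.
\end{equation}

\subsection{The cases $k=1$ and $k=2$}
For $k=1$ we have $A=Q$. Substituting the small root of the kernel in~\eqref{eq:kernel} shows that $Q$ is algebraic.

For $k=2$ we use an orbit sum, as in~\cite{BX,BMi}. The maps $x_1\mapsto x_2/x_1$ and $x_2\mapsto x_1/x_2$ preserve $K=1-z\sigma\bar\sigma$ and generate a group of order six. The equation for $R$ shows that $x_1x_2(K\cA R-\Delta)$ is the sum of a series free of $x_1$ and a series free of $x_2$. The signed sum over the group cancels both. Every element other than the identity sends a monomial with two positive exponents to a monomial with a negative exponent. Therefore
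\[
x_1x_2\,\cA R=[x_1^{>0}x_2^{>0}]\ \frac1K\sum_\gamma\operatorname{sgn}(\gamma)\,\gamma(x_1x_2\Delta).
\]
D-finite series are closed under taking positive parts and under algebraic substitution~\cite{Li1,Li2}. So $A=\Delta+z\sigma\cA R$ is D-finite. Regarding $Q$ as a series in $x_1,x_2$, so is $Q(0,x_2)=A(0,x_2)/x_2$.

The equation for $Q$ in~\eqref{eq:trees} reads
\[
KQ=1-z\sigma\Bigl(\frac{Q(0,x_2)}{x_1}+\frac{Q(x_1+x_2,0)}{x_2}\Bigr).
\]
Let $Y=O(z)$ be the root of $Y(v-Y)(1-z(1+v))=zv(1+v)$. Substituting $(x_1,x_2)=(v-Y,Y)$ cancels $K$, and gives
\[
Q(v,0)=\frac{Y}{z(1+v)}-\frac{Y}{v-Y}\,Q(0,Y).
\]
Hence $Q$ is D-finite. It is not algebraic, since at $v_0=0$ its coefficients are of order $9^nn^{-7}$ by~\cite{BX}.

\subsection{A relation on the kernel curve}
Let $k\ge3$. For a positive vector $x^*$, give a polynomial $\sum g_\mu x^\mu$ the norm $\sum|g_\mu|x^{*\mu}$. The operators $U$ and $D$ have norms at most $\sum x_i^*$ and $\sum1/x_i^*$. So $A$ converges for $|x_i|\le x_i^*$ whenever $|z|\sigma\bar\sigma<1$ at $x^*$. The coefficient of $z^n$ in $A$ has degree at most $N+n$. Applying the same bound with $x^*=\xi^*/|z|$ therefore shows that
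\begin{equation}\label{eq:scaled}
z^NA(\xi_1/z,\dots,\xi_k/z;z)\ \text{ is holomorphic near every point with $z=0$ and }\textstyle\sum_i|\xi_i|<1 .
\end{equation}

Let $r=k-2$, and fix distinct positive numbers $c_1,\dots,c_r$ with sum $1$. Put $x_i=c_ix$ for $i\le r$, and put $t=x_{k-1}$ and $s=x_k$. Then
\begin{equation}\label{eq:sigma}
\sigma=a+s+t,\qquad\bar\sigma=b+1/s+1/t,\qquad a=x+\kappa,\qquad b=1+C/x,
\end{equation}
with $C=\sum1/c_i$ and $\kappa=1$. The results of Sections~\ref{sec:cont} and~\ref{sec:limit} hold for any $\kappa>0$.

Put $w=zx$. Let $(w,z)$ range over $\Omega=(\frac13,\frac23)\times(0,z_0)$, where $z_0$ is small. In the coordinates $(\log s,\log t)$, the function $\sigma\bar\sigma$ is proper and has a positive definite Hessian. Its minimum $(\sqrt{ab}+2)^2$ is less than $1/z$. So
\[
\Gamma=\{(s,t)\in\RR_{>0}^2:z\sigma\bar\sigma=1\}
\]
is an analytic oval, with positive curvature in those coordinates. Let $s_-<s_+$ and $t_-<t_+$ be the extreme values of $s$ and $t$ on $\Gamma$. Define
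\[
f=z^{N+2}sA|_{t=0},\qquad g=z^{N+2}tA|_{s=0},\qquad\alpha=1,\qquad
B=z^{N+2}st\Bigl(\frac\Delta{z\sigma}-\sum_{i\le r}\frac{A|_{x_i=0}}{x_i}\Bigr).
\]

By comparison with interior points of $\Gamma$, the series $f$ converges for $0<s<s_+$, the series $g$ for $0<t<t_+$, and $A$ on the open arc from $s=s_-$ to $t=t_-$. The series $B$ converges near all of $\Gamma$. Indeed, on $\Gamma$ we have $\sigma/\bar\sigma<1/z<x_i^2$ for $i\le r$, so a slight decrease of $x_i$ makes $z\sigma\bar\sigma<1$. On the arc just mentioned, \eqref{eq:kernel} becomes
\begin{equation}\label{eq:rel}
\alpha f+g=B .
\end{equation}

If $Q$ is D-algebraic in $z$ or in $v_0$, then so is $A$, since both derivations commute with $\mathfrak S_k$. Restricting to hyperplanes, we find that $f(x,s,z)$ is $\partial$-algebraic for
\begin{equation}\label{eq:der}
\partial=z\partial_z\qquad\text{or}\qquad\partial=x\partial_x+s\partial_s .
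\end{equation}
We will show that this is impossible.

\subsection{Analytic continuation}\label{sec:cont}
The oval carries two involutions,
\[
\iota_s(s,t)=\Bigl(s,\frac{a+s}{(b+1/s)t}\Bigr),\qquad\iota_t(s,t)=\Bigl(\frac{a+t}{(b+1/t)s},t\Bigr).
\]
Given $\bp_0\in\Gamma$, put $\bp_{2i+1}=\iota_t\bp_{2i}$ and $\bp_{2i+2}=\iota_s\bp_{2i+1}$.

The next lemma applies the construction of~\cite{FIM,KR} to the real oval. We state it in a form that also covers permutations. All functions depend real-analytically on $(w,z)\in\Omega$. We assume that $f$ is analytic for $0<s<s_+$, and that $B$ and $\alpha\ne0$ are analytic on $\Gamma$. We also assume one of the following:
\begin{itemize}
\item $g$ is analytic for $0<t<t_+$, and~\eqref{eq:rel} holds on the arc from $s=s_-$ to $t=t_-$;
\item $g$ is analytic for $t>t_-$, and~\eqref{eq:rel} holds on the arc from $s=s_-$ to $t=t_+$.
\end{itemize}

\begin{lemma}\label{lem:cont}
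Suppose that $s\neq s_\pm$ at $\bp_0$ and at $\bp_{2n}$. Put $f_{2n}=f(\bp_{2n})$, and define $f_{2n-2},\dots,f_0$ by
\begin{equation}\label{eq:rec}
\alpha(\bp_{2i})f_{2i}=B(\bp_{2i})-B(\bp_{2i+1})+\alpha(\bp_{2i+1})f_{2i+2}.
\end{equation}
Regard $f_0$ locally as a function of $x$, $z$ and the coordinate $s$ of $\bp_0$. If $\Theta[f]=0$, then $\Theta[f_0]=0$.
\end{lemma}
\begin{proof}
Parametrize $\Gamma$ by the angle $\theta$ of its outer normal. This identifies the universal cover of the family of ovals with $\Omega\times\RR$. The function $f$ lifts to $(0,2\pi)$. The function $g$ lifts to $(\pi/2,5\pi/2)$ in the first case and to $(-\pi/2,3\pi/2)$ in the second. Lift $\iota_s$ and $\iota_t$ to the decreasing involutions of $\RR$ that fix the midpoints of these two intervals. Then $f\circ\iota_s=f$ and $g\circ\iota_t=g$.

Relation~\eqref{eq:rel} holds on the whole overlap of the intervals, and it extends $f$ and $g$ to their union $I$. Extend $f$ to $I\cup\iota_sI$ by symmetry, and then $g$ by~\eqref{eq:rel}. Do the same with $\iota_t$, and repeat. Every interval obtained contains both midpoints, so the extensions are consistent by the identity theorem. The union of these intervals is invariant under the increasing map $\iota_s\iota_t$. This map has no fixed point, since no point of $\Gamma$ has both a vertical and a horizontal tangent. Hence the union is $\RR$.

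Away from $\theta\in\pi\ZZ$, the functions $x,z,s$ are local coordinates. After multiplication by a power of $\partial s/\partial\theta$, the expression $\Theta[f]$ is analytic on $\Omega\times\RR$, and so it vanishes identically. Finally, lift $\bp_{2n}$ to $(0,2\pi)$, and lift the earlier points by the lifted involutions. By~\eqref{eq:rel} and the two symmetries, $f_0$ is the value of the continued $f$ at the lift of $\bp_0$.
\end{proof}

\subsection{A limiting equation}\label{sec:limit}
We now let $z\to0$ with $w$ fixed. For $\rho>0$ put
\[
S=\frac{(1-w)\rho}{1+\rho},\qquad T=\frac{1-w}{1+\rho},\qquad
S'=\frac{(1-w)w^2\rho}{1+w^2\rho},\qquad Y=\frac{1-w}{w(1+w\rho)}.
\]
Note that $w+S+T=1$. By the implicit function theorem, $\Gamma$ has a point $\bp_0$ with $zs=S$ and $zt=T+O(z)$. The formulas for the involutions give $s(\bp_1)\to(1-S)/S$, and then the following limits.
\[
\begin{array}{c|cccc}
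&zs&zt&1/t&z\sigma\\\hline
\bp_0&S&T&0&1\\
\bp_1&0&T&0&1-S\\
\bp_2&0&0&Y&w\\
\bp_3&S'&0&Y&w+S'
\end{array}
\]
All the tabulated quantities are analytic in $(z,w,\rho)$ at $z=0$. The point $\bp_4$ has the same form as $\bp_0$, with $\rho$ replaced by $w^2\rho+O(z)$, so the table can be iterated. At each $\bp_{4n}$ we have $s\ne s_\pm$ for small $z$, since the other value of $t$ stays bounded.

Let $\lambda$ and $\beta$ be rational functions of $w$ and $\rho$, with $\lambda=1$ and $\beta=0$ at $\rho=0$. Assume that their denominators are products of $w$, $1+\rho$, $1+w\rho$ and $1+w^2\rho$. Define
\begin{equation}\label{eq:Phin}
\Phi_0=0,\qquad\Phi_n(\rho)=\beta(\rho)+\lambda(\rho)\,\Phi_{n-1}(w^2\rho).
\end{equation}

\begin{prop}\label{prop:limit}
Suppose that, for every $n$, the function $f_0$ built from $\bp_0,\dots,\bp_{4n}$ is analytic at $z=0$ and takes the value $\Phi_n$ there. Suppose that $f$ is $\partial$-algebraic for one of the derivations~\eqref{eq:der}. Then, for all but finitely many roots of unity $w$, the equation
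\begin{equation}\label{eq:q}
\Phi(\rho)=\beta(\rho)+\lambda(\rho)\,\Phi(w^2\rho)
\end{equation}
has a solution in $\mathbb C[[\rho]]$.
\end{prop}
\begin{proof}
Use the coordinates $z$, $w$ and $\tau=s/x=S/w$. In them, $\partial$ is $z\partial_z+w\partial_w$ or $w\partial_w$. Rewrite the equation of $f$ with coefficients that are polynomials in $z,w,\tau$, not all divisible by $z$. By Lemma~\ref{lem:cont} it holds for each $f_0$. Setting $z=0$ gives one nontrivial algebraic differential equation in $w$, with $\tau$ as a parameter, which is satisfied by \emph{all} the $\Phi_n$.

For complex $w$ near $1/2$ and small $|\rho|$, the $\Phi_n$ converge locally uniformly to
\[
\Phi=\sum_{i\ge0}\beta(w^{2i}\rho)\prod_{j<i}\lambda(w^{2j}\rho).
\]
So $\Phi$ satisfies the same differential equation, and it also satisfies~\eqref{eq:q}. The latter shows recursively that the coefficients of $\Phi$ in $\rho$ are rational in $w$. Since $\rho=w\tau/(1-w-w\tau)$, so are its coefficients in $\tau$. By Lemma~\ref{lem:poles}, these have finitely many poles in all. Since $\tau=(1-w)\rho/(w(1+\rho))$, the same holds for the coefficients in $\rho$. We may therefore specialize~\eqref{eq:q} at any root of unity outside a finite set.
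\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:labels}(1)]
It remains to treat $Q$ for $k\ge3$. In the limit, $w+zs+zt\le1$ at every point $\bp_i$. Setting one of $x_1,\dots,x_r$ to zero makes the corresponding sum less than $1$. So~\eqref{eq:scaled} shows that $B(\bp_i)$ is analytic at $z=0$, with
\[
B=(zs)(zt)\Bigl(\frac{z^N\Delta}{z\sigma}+O(z)\Bigr).
\]
This tends to zero at $\bp_1$, $\bp_2$ and $\bp_3$. At $\bp_0$ it tends to
\[
\beta=ST\,\Delta(c_1w,\dots,c_rw,T,S).
\]
Also $f(\bp_{4n})$ is analytic and $O(z)$, by~\eqref{eq:scaled}. Hence~\eqref{eq:rec} gives~\eqref{eq:Phin} with $\lambda=1$.

If $Q$ were D-algebraic in $z$ or in $v_0$, then~\eqref{eq:q} would have a solution for some root of unity $w$ of odd order $m\ge3$. Summing it over the orbit of $\rho$ gives $\sum_{i<m}\beta(w^{2i}\rho)=0$. But $\beta$ has exactly one finite pole, at $\rho=-1$, and the numbers $w^{2i}$ are distinct. So this sum is not zero.
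\end{proof}

\section{$k$-nonnesting permutations}\label{sec:perm}
For $k=1$, the series $F$ satisfies the same equation as $Q$, and so it is algebraic. Let $k\ge2$. The argument follows the previous section, but the factor $\alpha$ is no longer constant.

\subsection{The relation on the kernel curve}
Let $A$ be obtained from $F$ by applying $\cA$ in both sets of variables. Put
\[
A^+=(U+D')A,\qquad\sigma=\sum_ix_i+\sum_j1/y_j,\qquad\bar\sigma=\sum_i1/x_i+\sum_jy_j .
\]
Then $A=\Delta(x)\Delta(y)+z(D+U')A^+$, which gives
\begin{equation}\label{eq:kernel2}
(1-z\sigma\bar\sigma)A=\Delta(x)\Delta(y)-z\bar\sigma\sum_j\frac{A|_{y_j=0}}{y_j}-z\sum_i\frac{A^+|_{x_i=0}}{x_i}.
\end{equation}
The operators $U+D'$ and $D+U'$ have norms at most $\sigma$ and $\bar\sigma$, evaluated at $(x^*,y^*)$. So $A$ and $A^+$ converge under the same condition as before. In place of~\eqref{eq:scaled}, the series $z^NA$ and $z^{N+1}A^+$ are holomorphic functions of $z$, $\xi_i=zx_i$ and $y_j$ near every point with
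\begin{equation}\label{eq:scaled2}
z=0,\qquad\Bigl(\sum_i|\xi_i|\Bigr)\Bigl(\sum_j|y_j|\Bigr)<1 .
\end{equation}

Now let $r=k-1$. Put $x_i=c_ix$ and $y_i=c_i$ for $i\le r$, and put $s=x_k$ and $t=1/y_k$. Then~\eqref{eq:sigma} holds with $\kappa=C$. Define
\begin{gather*}
f=z^{N+2}sA|_{y_k=0},\qquad g=z^{N+2}t^{-1}A^+|_{x_k=0},\qquad\alpha=\frac1{z\sigma},\\
B=z^{N+1}\frac st\Bigl(\Delta(x)\Delta(y)-\frac1\sigma\sum_{j\le r}\frac{A|_{y_j=0}}{y_j}-z\sum_{i\le r}\frac{A^+|_{x_i=0}}{x_i}\Bigr).
\end{gather*}
The series $f$ converges for $0<s<s_+$, and $g$ for $t>t_-$. The series $A$ converges on the open arc from $s=s_-$ to $t=t_+$, where~\eqref{eq:kernel2} becomes~\eqref{eq:rel}.

On $\Gamma$ we have $\sigma/\bar\sigma<1/z<x_i^2$ and $\bar\sigma/\sigma<z/w^2<y_j^2$ for $i,j\le r$. A slight decrease of any one of these variables makes $z\sigma\bar\sigma<1$, so $B$ converges near all of $\Gamma$. We are thus in the second case of Section~\ref{sec:cont}. As before, if $F$ is D-algebraic in $z$ or in $v_0$, then $f$ is $\partial$-algebraic for one of the derivations~\eqref{eq:der}.

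\subsection{The limiting equation}
In the limit, $(w+zs)(1+1/t)\le1$ at every $\bp_i$. Hence~\eqref{eq:scaled2} applies to each section of $A$ or $A^+$ occurring in $B$, and
\[
B=(zs)\,t^{-1}\bigl(z^N\Delta(x)\Delta(y)+O(z)\bigr).
\]
This tends to zero at $\bp_0$, $\bp_1$ and $\bp_2$. Again $f(\bp_{4n})=O(z)$. Reading $\alpha$ from the table, two steps of~\eqref{eq:rec} give~\eqref{eq:Phin} with
\begin{align*}
\lambda&=\frac{w}{(1-S)(w+S')}=\frac{(1+\rho)(1+w^2\rho)}{(1+w\rho)^2},\\
\beta&=-\frac{w(1+\rho)}{1+w\rho}\,S'Y\,\Delta(c_1w,\dots,c_rw,S')\,\Delta(c_1,\dots,c_r,Y).
\end{align*}

\begin{proof}[Proof of Theorem~\ref{thm:labels}(2)]
Suppose that $F$ is D-algebraic in $z$ or in $v_0$. By Proposition~\ref{prop:limit}, equation~\eqref{eq:q} has a solution $\Phi$ for some root of unity $w$ of odd order $m\ge3$. Put $q=w^2$ and $h=(m+1)/2$, so that $w=q^h$. Then $\lambda(\rho)=L(\rho)/L(q\rho)$, where
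\[
L(\rho)=(1+\rho)\prod_{i=1}^{h-1}(1+q^i\rho)^2 .
\]
Dividing~\eqref{eq:q} by $L(\rho)$ and summing over the orbit of $\rho$ gives
\[
\sum_{i<m}(\beta/L)(q^i\rho)=0 .
\]

At $\rho=-1/q$, the function $S'$ has a simple pole and $Y=-1$. So $\beta$ has a pole of order exactly $k$ there, and $\beta/L$ has a pole of order $k+2$. The only other finite pole of $\beta$ is $-1/w$. It has order at most $k+1$, and it is not a zero of $L$. All remaining finite poles of $\beta/L$ have order at most $2$. Therefore the pole of the term $i=0$ at $-1/q$ cannot cancel, which is a contradiction.
\end{proof}

\section{Perspectives}\label{sec:persp}
The statement one would most like to have concerns the weight $u=1$. We have not proved it.

\begin{conjecture}
The series $\Pi_k(1,z)$ for $k\ge3$, and $\Sigma_k(1,z)$ for $k\ge2$, are D-transcendental.
\end{conjecture}

It does not follow from our theorems by specialization. Indeed, $\Pi_2(1,z)$ is D-finite although $\Pi_2(u,z)$ is D-transcendental for every integer $u\ge2$.

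A more accessible goal is to extend Theorem~\ref{thm:integer} to all $k$. Its proof uses $k=2$ only through Lemma~\ref{lem:residue}, where the spectrum of $M_j$ is explicit. For larger $k$ one would need to control the eigenvalues of $M_j$, and the corresponding residues, modulo a fixed prime. It would also be interesting to treat the variables $v_1,\dots,v_{k-1}$ in Theorem~\ref{thm:labels}. Their derivations do not commute with $\mathfrak S_k$, so our reduction to $A$ does not apply to them.

\end{document}
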